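\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\{-1,1\}^{n}}

\title{The $L^p$ Poincar\'e inequality on the Hamming cube: Constant one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $3/2\le p\le 2$ and every $f:\cube\to\R$ we prove that $\E|f|^p-|\E f|^p\le \E|\nabla f|^p$. The constant $1$ is optimal. For $1\le p\le 3/2$ we obtain the same inequality with the factor $(\pi/2)^{3/2-p}$ on the right, which is optimal at both ends of this interval, and we show that the constant $1$ fails for $p\le 11/10$. The proof tests an extremal function of the dual problem against its own sign. This reduces the inequality to an exponential estimate for Boolean functions.
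\end{abstract}

\section{Main result}

Let $S_j$ be the map of $\cube$ that flips the $j$-th coordinate, and let $\E$ be the uniform average over the cube. For $f:\cube\to\R$ put
\[
\partial_j f(x)=\frac{f(x)-f(S_jx)}{2},\qquad |\nabla f|^2=\sum_{j=1}^n(\partial_jf)^2 .
\]
For $1\le p\le2$ we denote by $c_p$ the largest number such that
\begin{equation}\label{def}
c_p\bigl(\E|f|^p-|\E f|^p\bigr)\le \E|\nabla f|^p
\end{equation}
for all $n\ge1$ and all real-valued $f$. The function $f(x)=x_1$ shows that $c_p\le1$.

\begin{theorem}\label{main}
Let $n\ge1$ and $f:\cube\to\R$. If $3/2\le p\le 2$, then
\begin{equation}\label{one}
\E|f|^p-|\E f|^p\le \E|\nabla f|^p ,
\end{equation}
so that $c_p=1$. If $1\le p\le 3/2$, then
\begin{equation}\label{rest}
\Bigl(\frac2\pi\Bigr)^{\frac32-p}\bigl(\E|f|^p-|\E f|^p\bigr)\le \E|\nabla f|^p .
\end{equation}
\end{theorem}

Ivanisvili, Nazarov and Volberg \cite{INV} proved that $c_p\ge s_{p'}^p$, where $p'=p/(p-1)$ and $s_q$ is the first positive zero of ${}_1F_1(-\frac q2,\frac12,\frac{x^2}2)$. Their constant is less than $1$ for $p<2$ and tends to $0$ as $p\to1$. At $p=1$ the positivity of $c_1$ is due to Talagrand \cite{Tal}. Ben-Efraim and Lust-Piquard \cite{BELP} obtained $c_1\ge2/\pi$, strict inequality was shown in \cite{ILHV}, and Han and Wang \cite{HW} recently proved that $c_1=\sqrt{2/\pi}$.

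Interpolating the estimate of Han and Wang with the case $p=2$ gives $c_p\ge(2/\pi)^{1-p/2}$. Theorem~\ref{main} is strictly stronger than both this bound and that of \cite{INV} for every $1<p<2$ (see Section~\ref{compare}). At $p=3/2$, for instance, these two bounds are $0.89\ldots$ and $0.77\ldots$, while the true value is $1$.

Applying (\ref{one}) to $f-\E f$ gives the sharp form of the usual Poincar\'e inequality.

\begin{corollary}\label{cor}
For $3/2\le p\le2$ and any $f:\cube\to\R$ we have $\|f-\E f\|_p\le\|\nabla f\|_p$, with equality for $f(x)=x_1$.
\end{corollary}

To our knowledge, the best constant here was not known for any $1<p<2$. For \emph{Boolean} functions the constant $1$ was obtained by Durcik, Ivanisvili and Roos \cite{DIR} for $p\ge1.00114$, and by Durcik, Ivanisvili, Roos and Xie \cite{DIRX} at $p=1$. For real-valued functions, in contrast, some restriction on $p$ is necessary.

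\begin{prop}\label{upper}
For $1<p\le 2$ we have
\begin{equation}\label{upp}
c_p\le\Bigl(\frac2\pi\Bigr)^{p/2}\Bigl(p'+\frac{\pi}{2p'}\Bigr)^{p-1}.
\end{equation}
In particular, $c_p<1$ for $1\le p\le 11/10$.
\end{prop}

We do not determine $c_p$ for $1<p<3/2$. The value that we expect is stated in Section~\ref{open}.

\bigskip

Our starting point is the dual formulation of \cite{ILHV}, in terms of the operator $T=\nabla\Delta^{-1}$. We use the bound of Han and Wang for $T$ on $L^\infty$ as a black box. Interpolation between $L^2$ and $L^\infty$ cannot produce the norm $1$ at an intermediate exponent, since the norm at the second endpoint exceeds $1$. Instead we follow an idea from M.~Riesz's proof of his convexity theorem \cite{Riesz}: an extremal function satisfies an equation, and this equation can be used at other exponents. We pair the equation for an extremal function in $L^3$ with the sign $\sigma$ of that function. What remains is an $L^2$ inequality with the weight $|T\sigma|$. The logarithmic Sobolev inequality derives it from the following estimate, which may be of independent interest.

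\begin{theorem}\label{exp}
For any $n\ge1$ and any $\sigma:\cube\to\{-1,1\}$ we have
\[
\E\, e^{2|T\sigma|}\le e^2 ,
\]
where $T$ is defined in (\ref{T}) below. Equality holds for $\sigma(x)=x_1$.
\end{theorem}

\section{Proof of the main result}

\subsection{The dual operator}

Write $g=\sum_{k=0}^n g_k$, where $g_k=\sum_{|S|=k}\widehat g(S)x^S$ is the part of degree $k$ in the Walsh expansion of $g$. It is convenient to work with
\[
D_jg=x_j\,\partial_jg,\qquad Dg=(D_1g,\dots,D_ng).
\]
Thus $|Dg|=|\nabla g|$, and $D_jx^S$ equals $x^{S\setminus\{j\}}$ if $j\in S$ and $0$ otherwise. The vector field $Dg_k$ is homogeneous of degree $k-1$, and
\begin{equation}\label{orth}
\E\langle Df_k,Dg_l\rangle=k\,\delta_{kl}\,\E f_kg_k .
\end{equation}
Define
\begin{equation}\label{T}
Tg=\sum_{k\ge1}\frac1k\,Dg_k,\qquad K=\sqrt{\pi/2}<1.26 .
\end{equation}

We need two known results. The first is the logarithmic Sobolev inequality of Gross \cite{Gross}: for $F:\cube\to\R$,
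\begin{equation}\label{lsi}
\operatorname{Ent}(F^2):=\E F^2\ln F^2-\E F^2\ln\E F^2\le 2\,\E|\nabla F|^2 .
\end{equation}
The second is the estimate of Han and Wang (the equality $C_2=\sqrt{\pi/2}$ in \cite[Sections 1.1--1.2]{HW}). If $B_1(s),\dots,B_n(s)$ are independent $\{0,1\}$-valued random variables with mean $s$, then for every $b\in\R^n$
\begin{equation}\label{hw}
\int_0^1\mathbf E\Bigl|\sum_{j=1}^n b_j\bigl(B_j(s)-s\bigr)\Bigr|\,\frac{ds}{s}\le K|b| .
\end{equation}

\begin{lemma}\label{basic}
Let $f,g:\cube\to\R$ and $F=|Tg|$. Then
\begin{align}
&\E fg=\E f\,\E g+\E\langle Df,Tg\rangle, \label{cov}\\
&\E F^2=\sum_{k\ge1}\frac1k\,\E g_k^2,\qquad \E F^2+\E|\nabla F|^2\le \E g^2-(\E g)^2, \label{energy}\\
&F\le K\|g\|_\infty\quad\text{everywhere}. \label{sup}
\end{align}
\end{lemma}

\begin{proof}
The two identities follow from (\ref{orth}). By the triangle inequality $|\partial_iF|\le|\partial_iTg|$. Since $Dg_k$ has degree $k-1$,
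\[
\E|\nabla F|^2\le\sum_{i=1}^n\E|\partial_iTg|^2=\sum_{k\ge1}\frac{k-1}{k}\,\E g_k^2 ,
\]
and the inequality in (\ref{energy}) follows.

The bound (\ref{sup}) is the dual form of the theorem of \cite{HW}. We recall how it follows from (\ref{hw}). Fix $x$, and for $0<s<1/2$ put $y_j=x_j(1-2B_j(s))$. Then
\[
(Tg)_j(x)=-\int_0^{1/2}\mathbf E\bigl[g(y)\,x_j(B_j(s)-s)\bigr]\frac{ds}{s(1-s)} .
\]
Indeed, for $g=x^S$ both sides vanish if $j\notin S$. If $j\in S$, the right side equals
\[
x^{S\setminus\{j\}}\int_0^{1/2}2(1-2s)^{|S|-1}ds=\frac{x^{S\setminus\{j\}}}{|S|}.
\]
Hence, for a unit vector $w$ and $b_j=w_jx_j$,
\[
|\langle Tg(x),w\rangle|\le\|g\|_\infty\int_0^{1/2}\mathbf E\Bigl|\sum_j b_j(B_j(s)-s)\Bigr|\Bigl(\frac1s+\frac1{1-s}\Bigr)ds .
\]
The expectation does not change under $s\mapsto1-s$, so the last integral is the one in (\ref{hw}).
\end{proof}

\subsection{An exponential estimate for Boolean functions}

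In this subsection we prove Theorem~\ref{exp}. Fix $\sigma:\cube\to\{-1,1\}$ and set
\[
U=T\sigma,\qquad v=|U|,\qquad W_k=\E\sigma_k^2,\qquad W_{\ge3}=\sum_{k\ge3}W_k,\qquad a=\sqrt{W_1}.
\]
Then $W_0+a^2+W_2+W_{\ge3}=1$. We have $\E U=D\sigma_1$, so $|\E U|=a$. By Lemma~\ref{basic},
\begin{equation}\label{moments}
v\le K<1.26,\qquad \E v\ge a,\qquad \E v^2=a^2+R,\quad\text{where } R\le\tfrac12W_2+\tfrac13W_{\ge3}.
\end{equation}

These facts are enough when $a\le 0.9$. For larger $a$ we need to know that the second Fourier level contributes little to the fluctuation of $U$ in the direction of its mean.

\begin{lemma}\label{direction}
Suppose $a>0$. Let $w=\E U/a$ and $Z=\langle U,w\rangle$. Then $\E Z=a$ and
\[
\operatorname{Var}Z\le\frac14W_0+\frac14W_2+\Bigl(\frac13+\frac{W_{\ge3}}{4a^4}\Bigr)W_{\ge3}.
\]
\end{lemma}

\begin{proof}
We have $\frac12D\sigma_2(x)=Ax$, where $A$ is the symmetric matrix with zero diagonal and $A_{ij}=\frac12\widehat\sigma(\{i,j\})$ for $i\ne j$. Its Hilbert--Schmidt norm satisfies $\|A\|^2=\frac12W_2$. By orthogonality and (\ref{orth}),
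\begin{equation}\label{varZ}
\operatorname{Var}Z=|Aw|^2+\sum_{k\ge3}\frac1{k^2}\,\E\langle D\sigma_k,w\rangle^2\le|Aw|^2+\frac13W_{\ge3}.
\end{equation}
Write $A$ in an orthonormal basis whose first vector is $w$. Keeping only the first row and the first column, we obtain
\begin{equation}\label{rowcol}
\frac12W_2=\|A\|^2\ge2|Aw|^2-\langle Aw,w\rangle^2 .
\end{equation}

It remains to estimate the diagonal entry $\langle Aw,w\rangle$. Put $\ell(x)=\langle x,w\rangle$, so that $\sigma_1=a\ell$. Since $\ell^2-1=\sum_{i\ne j}w_iw_jx_ix_j$,
\[
2\langle Aw,w\rangle=\E\sigma\ell^2-\E\sigma .
\]
Let $\sigma_{\rm ev}$ and $\sigma_{\rm odd}$ be the even and odd parts of $\sigma$ under $x\mapsto-x$. As $\sigma$ is Boolean, at each point one of them is $0$ and the other is $\pm1$. Therefore $a^2\ell^2|\sigma_{\rm ev}|\le(\sigma_{\rm odd}-a\ell)^2$ pointwise, and
\[
|\E\sigma\ell^2|=|\E\sigma_{\rm ev}\ell^2|\le\frac{\E(\sigma_{\rm odd}-\sigma_1)^2}{a^2}\le\frac{W_{\ge3}}{a^2}.
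\]
Since $(\E\sigma)^2=W_0$, this gives $\langle Aw,w\rangle^2\le\frac12(W_0+W_{\ge3}^2/a^4)$. Substituting this into (\ref{rowcol}) and then into (\ref{varZ}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exp}]
The function
\[
\varphi(t)=\frac{e^{2t}-1-2t}{t^2}=4\int_0^1(1-s)e^{2st}\,ds
\]
is increasing on $\R$. From $e^{1.52}<4.573$ and $e^{0.52}<1.6821$ we get
\[
\varphi(0.76)<3.56,\qquad\varphi(0.26)<2.4 .
\]

\emph{Case 1: $a\le0.9$.} Since $v-\frac12\le0.76$,
\[
e^{2v-1}\le2v+3.56\,(v-\tfrac12)^2=3.56\,v^2-1.56\,v+0.89 .
\]
By (\ref{moments}), $\E v\ge a$ and $\E v^2\le(1+a^2)/2$. Hence
\[
\E e^{2v-1}\le2.67-1.56\,a+1.78\,a^2 .
\]
The right side is convex in $a$. It equals $2.67$ at $a=0$ and $2.7078$ at $a=0.9$, so it is less than $e$ on $[0,0.9]$.

\emph{Case 2: $a>0.9$.} Since $v-1\le0.26$,
\begin{equation}\label{major}
e^{2v-2}\le2v-1+2.4\,(v-1)^2=v^2+1.4\,(v-1)^2 .
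\end{equation}
Let $Z$ be as in Lemma~\ref{direction}. From $|Z|\le v\le K$ we have $0\le v^2-Z^2\le2K(v-Z)$. As $1-1/K<0.21$, it follows that
\[
(v-1)^2=(Z-1)^2+(v^2-Z^2)-2(v-Z)\le(Z-1)^2+0.21\,(v^2-Z^2).
\]
Now $\E(Z-1)^2=(1-a)^2+\operatorname{Var}Z$ and $\E(v^2-Z^2)=R-\operatorname{Var}Z$. Thus (\ref{major}) gives
\begin{equation}\label{near}
\E e^{2v-2}\le a^2+1.4\,(1-a)^2+1.294\,R+1.106\operatorname{Var}Z .
\end{equation}
In the present case $\frac{1-a}{1+a}<\frac1{19}$, $W_{\ge3}<0.19$ and $a^4>0.65$. Therefore, using Lemma~\ref{direction} for the second bound,
\[
1.4\,(1-a)^2\le0.074\,(W_0+W_2+W_{\ge3}),\qquad
\operatorname{Var}Z\le\tfrac14W_0+\tfrac14W_2+0.41\,W_{\ge3}.
\]
Inserting these and the bound for $R$ from (\ref{moments}) into (\ref{near}), we arrive at
\[
\E e^{2v-2}\le a^2+0.351\,W_0+0.998\,W_2+0.96\,W_{\ge3}\le1 .
\]
Finally, for $\sigma=x_1$ we have $v\equiv1$, and equality holds.
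\end{proof}

\subsection{From Boolean functions to $L^3$}

\begin{lemma}\label{weighted}
For any $\sigma:\cube\to\{-1,1\}$ and any $g:\cube\to\R$,
\[
\E\,|T\sigma|\,|Tg|^2\le\E g^2-(\E g)^2 .
\]
\end{lemma}

\begin{proof}
Let $F=|Tg|$ and $h=2|T\sigma|-2$. The variational inequality for entropy, which is a consequence of Jensen's inequality, states that
\[
\E hF^2\le\operatorname{Ent}(F^2)+\E F^2\cdot\ln\E e^h .
\]
The last term is nonpositive by Theorem~\ref{exp}. So (\ref{lsi}) gives $\E|T\sigma|F^2\le\E F^2+\E|\nabla F|^2$, and we conclude by (\ref{energy}).
\end{proof}

\begin{prop}\label{cubic}
For any $g:\cube\to\R$,
\[
|\E g|^3+\E|Tg|^3\le\E|g|^3 .
\]
\end{prop}

\begin{proof}
Fix $n$. Let $\lambda$ be the maximum of the left side on the compact set $\{\E|g|^3=1\}$, and let $g$ attain it. The function
\[
h\mapsto|\E h|^3+\E|Th|^3-\lambda\,\E|h|^3
\]
is continuously differentiable, nonpositive, and zero at $h=g$. Its derivative at $g$ therefore vanishes in every direction. Take the direction $\sigma$ given by $\sigma=1$ where $g\ge0$ and $\sigma=-1$ where $g<0$. Since $|g|\,g\,\sigma=g^2$, we obtain
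\[
\lambda\,\E g^2=|\E g|\,\E g\,\E\sigma+\E\,|Tg|\langle Tg,T\sigma\rangle\le(\E g)^2+\E\,|T\sigma|\,|Tg|^2 .
\]
By Lemma~\ref{weighted} the right side is at most $\E g^2$. Hence $\lambda\le1$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}\label{finish}

We first pass from the exponent $3$ to all $q\ge2$. Given $\kappa>0$, add a point $*$ to the cube. Give $*$ the mass $1$ and each vertex the mass $\kappa^32^{-n}$. On this space define an $\R^n$-valued function $\mathcal Tg$ by
\[
\mathcal Tg(*)=(\E g,0,\dots,0),\qquad\mathcal Tg(x)=\kappa^{-1}Tg(x),
\]
so that
\[
\|\mathcal Tg\|_q^q=|\E g|^q+\kappa^{3-q}\,\E|Tg|^q .
\]
By Proposition~\ref{cubic}, $\mathcal T$ is a contraction for $q=3$, whatever $\kappa$ is. If $\kappa=1$, it is also a contraction for $q=2$, by (\ref{energy}). If $\kappa=K$, it is a contraction for $q=\infty$, by (\ref{sup}). Riesz's convexity theorem for real scalars (Lemma~\ref{riesz}) now yields
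\begin{equation}\label{dual}
|\E g|^q+\theta\,\E|Tg|^q\le\E|g|^q,\qquad\theta=K^{-\max(q-3,\,0)},\quad2\le q<\infty .
\end{equation}

Let $1<p\le2$, $q=p'$ and $g=|f|^{p-1}\operatorname{sign}f$. Then $\E fg=\E|g|^q=\E|f|^p$. By (\ref{cov}), H\"older's inequality and (\ref{dual}),
\begin{align*}
\E|f|^p&\le|\E f|\,|\E g|+\E\,|\nabla f|\,|Tg|\\
&\le\bigl(|\E f|^p+\theta^{1-p}\,\E|\nabla f|^p\bigr)^{1/p}\bigl(|\E g|^q+\theta\,\E|Tg|^q\bigr)^{1/q}\\
&\le\bigl(|\E f|^p+\theta^{1-p}\,\E|\nabla f|^p\bigr)^{1/p}\bigl(\E|f|^p\bigr)^{1/q}.
\end{align*}
Thus (\ref{def}) holds with the constant $\theta^{p-1}$. This constant is $1$ for $p\ge3/2$. For $p\le3/2$ we have $(q-3)(p-1)=3-2p$, so it equals $K^{2p-3}=(2/\pi)^{3/2-p}$. The case $p=1$ follows by continuity. \qed

\section{Remarks and Applications}

\subsection{Comparison with earlier constants}\label{compare}

The zero $s_q$ decreases in $q$, and $s_q<1$ for $q>2$ (see \cite[Lemma A.1]{INV}). So (\ref{one}) improves on \cite{INV} for $3/2\le p<2$. For smaller $p$ we use the values $s_3=0.84\ldots$ and $s_4=\sqrt{3-\sqrt6}=0.74\ldots$\,:
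\[
s_{p'}^p\le s_3<(2/\pi)^{1/6}\quad\text{for }\tfrac43\le p\le\tfrac32,\qquad
s_{p'}^p\le s_4<(2/\pi)^{1/2}\quad\text{for }1<p\le\tfrac43 .
\]
In both ranges the upper bound shown is at most $(2/\pi)^{3/2-p}$.

If one runs the argument of Section~\ref{finish} with only the exponents $2$ and $\infty$, using vertex masses $K^22^{-n}$, one gets $\theta=K^{2-q}$. This is the bound $c_p\ge(2/\pi)^{1-p/2}$ mentioned in Section~1. It is weaker than Theorem~\ref{main} because $\max(\frac32-p,0)<1-\frac p2$ for $1<p<2$.

Theorem~\ref{main} also improves \cite[Corollary 1.2]{INV}, which in turn improved a bound of Naor and Schechtman \cite{NS}. Apply the theorem to $f-\E f$ and use Khinchin's inequality with Haagerup's constant \cite{Haa}. For $1<p\le2$ this gives
\[
\Bigl(\frac2\pi\Bigr)^{\max(\frac32-p,\,0)}2^{\frac{p-2}2}\min\Bigl(1,\frac{\Gamma(\frac{p+1}2)}{\Gamma(\frac32)}\Bigr)\,\E|f-\E f|^p\le\E_x\E_{x'}\Bigl|\sum_{j=1}^nx_j'\,\partial_jf(x)\Bigr|^p ,
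\]
where $x$ and $x'$ are independent and uniform on the cube.

\subsection{Gaussian measure and the failure of constant one}

\begin{proof}[Proof of Proposition~\ref{upper}]
Let $q=p'$, let $G$ be a standard Gaussian variable, and consider the Mills ratio
\[
m(t)=e^{t^2/2}\int_t^\infty e^{-s^2/2}\,ds=\int_0^\infty e^{-ts-s^2/2}\,ds,\qquad t\ge0 .
\]
Put $H(t)=\int_0^tm(|s|)^{q-1}ds$ and $J=\mathbf E\,m(|G|)^q$. The function $H$ is odd, and $H'$ is bounded and Lipschitz. We have
\[
\mathbf E\,H'(G)^p=J,\qquad\mathbf E|H(G)|=2\int_0^\infty H'(t)\,\mathbf P(G>t)\,dt=J .
\]
Let $\xi_n=(x_1+\dots+x_n)/\sqrt n$ and $f_n=H(\xi_n)$. Then $\E f_n=0$, and $|\nabla f_n|=H'(\xi_n)+O(n^{-1/2})$ uniformly on the cube. By the central limit theorem, $\E|\nabla f_n|^p\to J$ and $\E|f_n|\to J$. Since $\E|f_n|^p\ge(\E|f_n|)^p$, we get $c_p\le J^{1-p}$.

The second formula for $m$ shows that $m$ is log-convex, with $m(0)=K$ and $m'(0)=-1$. Hence $m(t)\ge Ke^{-t/K}$. Using $\mathbf Ee^{-t|G|}=m(t)/K$ and the classical bound $m(t)\ge t/(1+t^2)$, we obtain
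\[
J\ge K^q\,\mathbf Ee^{-q|G|/K}=K^{q-1}m(q/K)\ge\frac{K^q}{q+K^2/q}.
\]
This proves (\ref{upp}). The last fraction is increasing for $q\ge11$. At $q=11$ it exceeds $1$, because $K^{11}>11.9$ and $11+K^2/11<11.2$. So $c_p<1$ for $1<p\le11/10$. For $p=1$ we already know that $c_1=\sqrt{2/\pi}<1$.
\end{proof}

The functions $f_n$ have mean zero, so Corollary~\ref{cor} also fails for $1<p\le11/10$.

\subsection{The remaining exponents}\label{open}

Let $\gamma_p$ be the best dimension-free constant in the analogue of (\ref{def}) for the standard Gaussian measure. The central limit theorem gives $c_p\le\gamma_p$. We conjecture that there is no obstruction other than coordinate functions and Gaussian limits:
\[
c_p=\min\{1,\gamma_p\},\qquad1\le p\le2 .
\]
This holds at $p=1$ by \cite{HW}, and on $[3/2,2]$ by Theorem~\ref{main}. We have not proved it for any other $p$.

The argument of Proposition~\ref{cubic} shows what would suffice to extend (\ref{one}). For a weight $\omega\ge0$ on the cube, let $\lambda(\omega,r)$ be the best constant in
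\[
|\E g|^r+\E\,\omega|Tg|^r\le\lambda\,\E|g|^r .
\]
For $r\ge3$, differentiating at an extremal function in the direction of its sign $\sigma$ gives
\[
\lambda(\omega,r)\le\lambda(\omega|T\sigma|,\,r-1).
\]
Let $q\ge3$ be an integer. Starting from $\omega=1$ and $r=q$, after $q-2$ steps we reach the exponent $2$ with a weight of the form $\prod_{i=1}^{q-2}|T\sigma^{(i)}|$. By the inequality between the arithmetic and geometric means and the argument of Section~\ref{finish}, we get $c_p=1$ for all $q'\le p\le2$, provided that
\begin{equation}\label{crit}
\E\,|T\sigma|^{q-2}|Tg|^2\le\E g^2-(\E g)^2
\end{equation}
for all Boolean $\sigma$ and all $g$. Lemma~\ref{weighted} is the case $q=3$, and Proposition~\ref{upper} shows that (\ref{crit}) is false for $q\ge11$. We do not know whether it holds for $4\le q\le10$.

\appendix
\section{Appendix}

\subsection{Riesz's convexity theorem for real scalars}

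Our estimates concern real functions, and complexification could increase the norm of a vector-valued operator. We therefore include the real-variable argument, which is due to M.~Riesz \cite{Riesz}.

\begin{lemma}\label{riesz}
Let $\Omega$ and $\Omega'$ be finite sets with positive point masses. Let $\mathcal T$ be a nonzero linear map from real functions on $\Omega$ to $\R^n$-valued functions on $\Omega'$, where $\R^n$ has the Euclidean norm. If $N(t)$ is the norm of $\mathcal T$ from $L^{1/t}$ to $L^{1/t}$, then $\ln N$ is convex on $[0,1]$.
\end{lemma}

\begin{proof}
The spaces are finite-dimensional, so $N$ is continuous and the norms are attained. Fix $t=1/q\in(0,1)$, let $g$ be extremal for $N(t)$, and put $h=\mathcal Tg$. Differentiation gives
\[
N(t)^q\,|g|^{q-2}g=\mathcal T^*\bigl(|h|^{q-2}h\bigr).
\]
For small $\eta>0$ let $1/r=t-\eta$, and take the $L^{r/(q-1)}$ norm of both sides. The norm of $\mathcal T^*$ at this exponent is $N(1-\frac{q-1}r)=N(t+(q-1)\eta)$. Hence
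\[
N(t)^q\|g\|_r^{q-1}\le N(t+(q-1)\eta)\,\|h\|_r^{q-1}\le N(t+(q-1)\eta)\,N(t-\eta)^{q-1}\|g\|_r^{q-1},
\]
that is,
\[
\ln N(t)\le t\ln N(t+(q-1)\eta)+(1-t)\ln N(t-\eta).
\]
Affine functions satisfy this relation with equality. Suppose that $\ln N$ exceeds one of its chords somewhere between the ends of that chord. Take for $t$ the leftmost point at which the excess is maximal. For small $\eta$ the last inequality is then violated, a contradiction.
\end{proof}

\end{document}
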